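\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\go}{\G^{(0)}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ggx}{\G_{G,X}}
\newcommand{\ogx}{\mathcal{O}_{G,X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of simplicity]{Short proofs of simplicity for algebras of non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single elementary proof of the uniqueness and simplicity theorems of Clark, Exel, Pardo,
Sims and Starling for Steinberg algebras and $C^*$-algebras of non-Hausdorff \'etale groupoids. It
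needs no countability hypothesis. We then deduce their simplicity theorem for the Grigorchuk group
directly from the simplicity of the Leavitt and Cuntz algebras, using the action of the generators
on three words and making no use of amenability.
\end{abstract}

\maketitle

\section{Introduction}

For a Hausdorff ample groupoid, simplicity of the Steinberg algebra is decided by two dynamical
conditions, minimality and effectiveness \cite{BCFS,St}. Many groupoids of germs are not Hausdorff,
and for these a third condition is needed. Their algebras contain discontinuous functions, and a
nonzero element may be \emph{singular}, meaning that it vanishes on a dense set. Clark, Exel, Pardo,
Sims and Starling proved that, for second-countable groupoids, this is the only further obstruction
to simplicity, both for Steinberg algebras \cite[Theorem~3.14]{CEPSS} and for $C^*$-algebras
\cite[Theorem~4.10]{CEPSS}. They also showed that the obstruction vanishes for the Grigorchuk group
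in characteristic zero \cite[Theorem~5.22]{CEPSS}. The purpose of this paper is to give short proofs
of all three theorems.

Several other routes to the general theorems are known. Nekrashevych \cite[Proposition~4.1]{Nek16}
had already obtained a simple quotient of the Steinberg algebra from the units with trivial
isotropy, and Exel and Pitts \cite{ExelPitts} use these units within their theory of regular
inclusions. Countability was removed by Steinberg and Szak\'acs \cite{SS21}, who pass through
inverse semigroup algebras, and by Kwa\'sniewski and Meyer \cite{KM}, who use aperiodicity and
expectations into local multiplier algebras. Brix, Gonzales, Hume and Li \cite{BGHL} pass to a
Hausdorff cover. The closest treatment to ours on the analytic side is that of Bardadyn,
Kwa\'sniewski and McKee \cite{BKM}, who combine generalized expectations with a pinching lemma.

We fix notation in Section~\ref{sec:prelim} and prove the general results,
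Theorems~\ref{thm:alg} and~\ref{thm:cstar}, in Section~\ref{sec:simple}. One argument serves for
both kinds of algebra. It involves no states, expectations, inverse semigroups, auxiliary groupoids
or units with trivial isotropy. Beyond the definitions, it uses the Baire category theorem,
partitions of unity, and the fact that injective $C^*$-homomorphisms are isometric. The individual
devices have a history. Compression by a bump function is familiar from \cite{AS}; see also
\cite[Lemma~4.2.5]{Sims}. Describing singular elements by meagre supports follows \cite{KM,BKM}, and
the proof that effectiveness is necessary comes from \cite{BCFS,St}. The economy lies in applying
these devices directly to one element of an ideal, and to the countably many bisections needed to
approximate it.

Section~\ref{sec:grig} concerns the Grigorchuk group. The proof in \cite{CEPSS} that its
$C^*$-algebra is simple first excludes singular elements from the reduced algebra, and then uses
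amenability to identify that algebra with the universal one. The later proofs of Yoshida \cite{Yos}
and of Gardella, Nekrashevych, Steinberg and Vdovina \cite{GNSV}, which cover larger classes of
groups, also rely on amenability of the groupoid. We work with the generators and relations instead.
Any polynomial in the generators can be pushed into the Cuntz algebra by each of three isometries,
and its part of degree zero can be recovered from the results. This proves simplicity of the
universal algebra in one step. The reduction to the nucleus is used in \cite{SS23,GNSV}, the linear
equations that we solve are those of \cite[Section~5.6]{CEPSS}, and the final appeal to the gauge
expectation is modelled on Cuntz's proof \cite{Cuntz}. We know of no earlier source for this
reduction to the Cuntz algebra. All the theorems stated below are known; our contribution is to
their proofs.

\section{Preliminaries}\label{sec:prelim}

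\noindent\textbf{\'Etale groupoids}

\medskip

Throughout, $\G$ is a nonempty \'etale groupoid whose unit space $\go$ is locally compact and
Hausdorff. All bisections are open. Each bisection is homeomorphic to an open subset of $\go$, so by
Baire's theorem no nonempty open subset of $\G$ is meagre. We write $\G_u=s^{-1}(u)$, $[u]=r(\G_u)$
and $\Iso(\G)=\{\gamma: r(\gamma)=s(\gamma)\}$.

The groupoid is \emph{minimal} if each orbit $[u]$ is dense in $\go$, and \emph{effective} if
$\Iso(\G)^\circ=\go$. It is \emph{topologically free} if every nonempty open subset of $\Iso(\G)$
contains a unit. Effective groupoids are clearly topologically free.

\medskip

\noindent\textbf{The two settings}

\medskip

In the \emph{algebraic setting}, $\G$ is ample and $\KK$ is any field, with the discrete topology.
In the \emph{analytic setting}, $\KK=\CC$ with its usual topology. In both, $C_c(B)$ denotes the
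continuous compactly supported $\KK$-valued functions on a bisection $B$, extended by zero to $\G$.
The span $A_0$ of these spaces is an algebra under convolution. For $u\in\go$, the formulas
\[
L_u(f)\delta_\gamma=\sum_{s(\alpha)=r(\gamma)}f(\alpha)\delta_{\alpha\gamma},
\qquad
\pi_u(f)\delta_v=\sum_{s(\alpha)=v}f(\alpha)\delta_{r(\alpha)}
\]
define nonzero representations of $A_0$ on the vector spaces with bases indexed by $\G_u$ and $[u]$.

In the algebraic setting $A_0$ is the Steinberg algebra $A_\KK(\G)$, and we put
\[
A=A_\KK(\G),\qquad D=C_c(\go).
\]
In the analytic setting $L_u$ and $\pi_u$ give $*$-representations by bounded operators on
$\ell^2(\G_u)$ and $\ell^2([u])$. They therefore extend to the enveloping $C^*$-algebra $C^*(\G)$ of
$A_0$. The completion of $A_0$ in the norm $\sup_u\|L_u(f)\|$ is $C^*_r(\G)$. This norm is the
supremum norm on $C_c(\go)$, and we put
\[
A=C^*_r(\G),\qquad D=C_0(\go)\subseteq A.
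\]
Ideals of $C^*$-algebras are always closed. We regard $a\in C^*_r(\G)$ as the function
$a(\gamma)=(L_{s(\gamma)}(a)\delta_{s(\gamma)}\mid\delta_\gamma)$, called $j(a)$ in \cite{CEPSS}.
This is the given function when $a\in A_0$, and $\|a\|_\infty\le\|a\|$. The function determines $a$,
since the matrix entries of $L_u(a)$ are the numbers $a(\eta\gamma^{-1})$.

Thus every $a\in A$ is the limit, in norm and hence uniformly, of a sequence $(f_n)$ in $A_0$. In
the algebraic setting this always means that $f_n=a$ for all $n$. If $h\in C_c(B)$, then $ha$
vanishes off $B\G$ and $ah$ vanishes off $\G B$, and for $\beta\in B$ we have
\begin{equation}\label{eq:mult}
(ha)(\beta\gamma)=h(\beta)a(\gamma),\qquad (ah)(\gamma\beta)=a(\gamma)h(\beta)
\end{equation}
whenever the products of arrows are defined. For $a\in A_0$ this is the definition of convolution,
and the general case follows by taking limits.

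We write $\supp(a)=\{\gamma:a(\gamma)\ne0\}$, without taking a closure, and call $a\in A$
\emph{singular} if $\supp(a)$ has empty interior.

\section{Simplicity of Steinberg algebras and groupoid \texorpdfstring{$C^*$}{C*}-algebras}
\label{sec:simple}

Statements about $A$ in this section hold in both settings.

\subsection{Singular elements}

\begin{lemma}\label{lem:sing}
The singular elements form a proper ideal $J$ of $A$.
\end{lemma}

\begin{proof}
A function in $C_c(B)$ is continuous at every point outside the nowhere dense set
$\overline B\setminus B$. Taking finite sums and uniform limits, we see that each $a\in A$ is
continuous at every point outside a meagre set. A singular element vanishes on a dense set, and so
at each of its points of continuity. Since meagre sets have empty interior, it follows that
\[
J=\{a\in A:\supp(a)\text{ is meagre}\}.
\]
Hence $J$ is a subspace, closed in the analytic setting. Translation by a bisection $B$ is a
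homeomorphism between open subsets of $\G$, so \eqref{eq:mult} shows that $J$ is stable under
multiplication by $C_c(B)$ on either side. Thus $J$ is an ideal. It is proper because the elements
of $C_c(\go)$ have open support.
\end{proof}

\subsection{The uniqueness theorems}

The next lemma is a form of a standard consequence of topological freeness; see
\cite[Lemma~3.1]{BCFS} for the Hausdorff case. The same case distinction appears in the proof of
\cite[Proposition~4.1]{CTT}.

\begin{lemma}\label{lem:dense}
Suppose that $\G$ is topologically free and that $B$ is a bisection. Let $O_B$ be the union of the
open sets $V\subseteq\go$ such that
\begin{equation}\label{eq:alt}
V\subseteq B\qquad\text{or}\qquad VBV=\emptyset.
\end{equation}
Then $O_B$ is dense in $\go$.
\end{lemma}

\begin{proof}
Given a nonempty open $U\subseteq\go$, we find a nonempty open $V\subseteq U$ satisfying
\eqref{eq:alt}. If $U$ meets $B$, take $V=U\cap B$. If $UBU=\emptyset$, take $V=U$. Otherwise $UBU$
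is a nonempty open set containing no unit, so it contains some $\gamma$ with
$r(\gamma)\ne s(\gamma)$. Choose disjoint open sets $P\ni r(\gamma)$ and $Q\ni s(\gamma)$ in $U$,
and put $V=s(PBQ)\subseteq Q$. As $s$ is injective on $B$, an element of $B$ with source in $V$ has
its range in $P$. Hence $VBV=\emptyset$.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that $\G$ is topologically free. If $I$ is an ideal of $A$ with $I\cap D=0$, then
$I\subseteq J$.
\end{prop}

\begin{proof}
We first show that every $a\in I$ vanishes on a dense subset of $\go$. Write $a=\lim f_n$, where
$f_n\in\sum_{B\in F_n}C_c(B)$ for a finite set $F_n$ of bisections. By Lemma~\ref{lem:dense} and
Baire's theorem, $\bigcap_n\bigcap_{B\in F_n}O_B$ is dense in $\go$. Let $u$ be a point of this set.

Fix $n$. Condition~\eqref{eq:alt} passes to subsets of $V$, so $u$ has an open neighbourhood $V$
satisfying it for all $B\in F_n$. Choose $b\in C_c(V)$ with $b(u)=1$, and with $0\le b\le1$ in the
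analytic setting. For $B\in F_n$ and $h\in C_c(B)$, the function $bhb$ vanishes off $VBV$. So either
$bhb=0$, or $V\subseteq B$, in which case $VBV=V$ and $bhb$ is the pointwise product
$b^2h|_V\in C_c(V)$. Therefore
\[
bf_nb\in D\qquad\text{and}\qquad (bf_nb)(u)=f_n(u).
\]
In the algebraic setting this says that $bab\in I\cap D=0$, so $a(u)=0$. In the analytic setting
the quotient map $q\colon A\to A/I$ is injective on $D$, hence isometric on $D$, and
\[
|f_n(u)|\le\|bf_nb\|=\|q(bf_nb)\|=\|q(b(f_n-a)b)\|\le\|f_n-a\|.
\]
Letting $n\to\infty$ gives $a(u)=0$ again.

Now suppose that some $a\in I$ is not singular. Then $\supp(a)$ contains a nonempty bisection $B$.
Take a nonzero $h\in C_c(B^{-1})$. By \eqref{eq:mult}, $(ah)(s(\beta))=a(\beta^{-1})h(\beta)\ne0$
for all $\beta\in\supp(h)$. So $ah\in I$ has no zeros in the nonempty open set
$s(\supp(h))\subseteq\go$, contrary to what we have just proved.
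\end{proof}

The uniqueness theorems \cite[Theorems~3.11 and~4.4]{CEPSS} follow at once.

\begin{cor}
Suppose that $\G$ is effective and that $A$ has no nonzero singular elements. In the analytic
setting, a $C^*$-homomorphism that is injective on $C_0(\go)$ is injective on $C^*_r(\G)$. In the
algebraic setting, every nonzero ring ideal of $A_\KK(\G)$ contains $1_K$ for some nonempty compact
open $K\subseteq\go$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:main}, every nonzero ideal contains a nonzero $d\in D$. This gives the
first assertion. For the second, ring ideals are subspaces because $A_\KK(\G)$ has local units. If
$k$ is a nonzero value of $d$ and $K=d^{-1}(k)$, then $1_K=k^{-1}1_Kd$.
\end{proof}

\subsection{The simplicity theorems}

Minimality enters through the following familiar fact.

\begin{lemma}\label{lem:min}
If $\G$ is minimal, then $I\cap D=0$ for every proper ideal $I$ of $A$.
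\end{lemma}

\begin{proof}
Let $I$ be an ideal with $I\cap D\ne0$, and let $W$ be the union of the supports of the elements of
$I\cap D$. Suppose that $d\in I\cap D$ and $d(s(\gamma))\ne0$. Choose a bisection $B\ni\gamma$ and
functions $h\in C_c(B)$ and $k\in C_c(B^{-1})$ with $h(\gamma)=k(\gamma^{-1})=1$. Then
$hdk\in I\cap C_c(r(B))$ takes the value $d(s(\gamma))$ at $r(\gamma)$. So $W$ is a nonempty open
invariant set, and $W=\go$.

Using a partition of unity, we can therefore write any element of $C_c(\go)$ as a finite sum
$\sum e_i$ with $e_i\in C_c(\supp(d_i))$ and $d_i\in I\cap D$. Since $e_i=(e_i/d_i)d_i$, we get
$C_c(\go)\subseteq I$. As $C_c(\go)A_0=A_0$, it follows that $I=A$.
\end{proof}

We can now prove \cite[Theorems~3.14 and~4.10]{CEPSS}, without second countability.

\begin{thm}\label{thm:alg}
Let $\G$ be an ample groupoid with Hausdorff unit space and let $\KK$ be a field. Then $A_\KK(\G)$
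is simple if and only if $\G$ is minimal and effective and $A_\KK(\G)$ has no nonzero singular
elements.
\end{thm}

\begin{thm}\label{thm:cstar}
Let $\G$ be an \'etale groupoid with locally compact Hausdorff unit space.
\begin{enumerate}
\item If $C^*(\G)$ is simple, then $C^*(\G)=C^*_r(\G)$ and $\G$ is effective.
\item If $C^*_r(\G)$ is simple, then $\G$ is minimal and $C^*_r(\G)$ has no nonzero singular
elements.
\item If $\G$ is minimal and effective and $C^*_r(\G)$ has no nonzero singular elements, then
$C^*_r(\G)$ is simple.
\end{enumerate}
Consequently $C^*(\G)$ is simple if and only if it equals $C^*_r(\G)$ and the three hypotheses
of~\textup{(3)} hold.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:cstar}]
If $\G$ is minimal and effective, then every proper ideal of $A$ lies in $J$, by
Lemma~\ref{lem:min} and Proposition~\ref{prop:main}. So $A$ is simple when $J=0$.

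If $A$ is simple, then $J=0$ by Lemma~\ref{lem:sing}. Also each $L_u$ is injective. Since $L_u$
annihilates $C_c(U)$ for every open $U\subseteq\go$ disjoint from $[u]$, each orbit is dense.

Finally, suppose that $A_\KK(\G)$ or $C^*(\G)$ is simple, according to the setting. In the second
case the surjection $C^*(\G)\to C^*_r(\G)$ is an isomorphism. In both cases $\pi_u$ is injective on
$A_0$, for any $u\in\go$. Given $\gamma\in\Iso(\G)^\circ$, choose a bisection $B$ with
$\gamma\in B\subseteq\Iso(\G)$ and $h\in C_c(B)$ with $h(\gamma)=1$. The function
$h_0=h\circ(s|_B)^{-1}\in C_c(s(B))$ satisfies $\pi_u(h_0)=\pi_u(h)$. Hence $h=h_0$, and so $\gamma$
is a unit. Thus $\G$ is effective.
\end{proof}

\begin{remark}
The first paragraph of this proof needs only topological freeness. So for a minimal, topologically
free groupoid, $J$ is the largest proper ideal of $A$ and $A/J$ is simple. This recovers the
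sufficiency part of \cite[Theorem~A$'$]{SS21} and the untwisted simplicity statement of
\cite[Theorem~7.26]{KM}.
\end{remark}

\section{The Grigorchuk group}\label{sec:grig}

Let $X=\{0,1\}$. The Grigorchuk group $G$ is generated by four permutations $a,b,c,d$ of the words
over $X$, defined recursively by $g\cdot(xw)=(g\cdot x)(g|_x\cdot w)$ for $x\in X$. Here $a$
interchanges $0$ and $1$ and both of its restrictions $a|_x$ are the identity $e$, while $b,c,d$
fix $0$ and $1$ and
\[
(b|_0,b|_1)=(a,c),\qquad (c|_0,c|_1)=(a,d),\qquad (d|_0,d|_1)=(e,b).
\]
We have $a^2=e$, and $H=\{e,b,c,d\}$ is a Klein four-group. Put $N=H\cup\{a\}$. Restrictions $g|_w$
to words are defined by iteration.

Let $\ggx$ be the groupoid of germs of the maps $w\xi\mapsto v(g\cdot\xi)$ between cylinders in
$X^\omega$, where $g\in G$ and $v,w$ are finite words. Its Steinberg algebra $A_\KK(\ggx)$ is the
universal unital $\KK$-algebra with generators $s_x,s_x^*$ ($x\in X$) and $u_g$ ($g\in G$) and
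relations
\begin{equation}\label{eq:rel}
\begin{gathered}
s_x^*s_y=\delta_{x,y}1,\qquad s_0s_0^*+s_1s_1^*=1,\\
u_e=1,\qquad u_gu_h=u_{gh},\qquad u_gs_x=s_{g\cdot x}u_{g|_x};
\end{gathered}
\end{equation}
see \cite[Theorem~6.4]{CEP}. Here $u_g$ is the indicator function of the set of germs of $g$. The
Nekrashevych algebra $\ogx$ \cite{Nek09} is the universal $C^*$-algebra for the same relations with
each $u_g$ unitary, and it is isomorphic to $C^*(\ggx)$ \cite[Corollary~6.4]{EP}. These
presentations hold for every self-similar group.

The following theorem contains \cite[Theorem~5.22 and Corollary~5.26]{CEPSS}. The failure of
simplicity in characteristic $2$ was first observed in \cite[Example~4.5]{Nek16}; for part~(1) over
arbitrary fields see also \cite{SS23}.

\begin{thm}\label{thm:grig}
Let $(G,X)$ be the self-similar action of the Grigorchuk group.
\begin{enumerate}
\item $A_\KK(\ggx)$ is simple if and only if $\KK$ does not have characteristic $2$.
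\item $\ogx$ is simple.
\end{enumerate}
\end{thm}

We use two classical theorems: the universal unital $\KK$-algebra defined by the first line of
\eqref{eq:rel} is simple \cite{Leavitt}, and so is the corresponding universal $C^*$-algebra
$\mathcal O_2$ \cite{Cuntz}.

Let $R$ be $A_\KK(\ggx)$ or $\ogx$. Let $R_0$ be the subalgebra generated algebraically by all the
generators. Let $L$ be the subalgebra generated by the $s_x$ and $s_x^*$, closed in the case of
$\ogx$. Then $L$ is simple and contains $1$, so it meets every proper ideal of $R$ in zero.

Give $s_x$, $s_x^*$ and $u_g$ the degrees $1$, $-1$ and $0$. The relations are homogeneous, so $R_0$
is $\mathbb Z$-graded. Write $E$ for the projection onto degree zero. On $\ogx$, the map $E$ is
given by averaging over the circle action $s_x\mapsto zs_x$, $u_g\mapsto u_g$. It is therefore
contractive, and $E(t^*t)=0$ implies $t=0$. For a word $w=x_1\cdots x_n$, put
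$s_w=s_{x_1}\cdots s_{x_n}$ and $s_w^*=s_{x_n}^*\cdots s_{x_1}^*$.

We begin with the usual normal form.

\begin{lemma}\label{lem:normal}
For each $f\in R_0$ there is an $n$ such that $f$ is a linear combination of elements $s_vu_gs_w^*$
with $g\in N$ and $|w|=n$.
\end{lemma}

\begin{proof}
The relations give $s_{g\cdot x}^*u_g=u_{g|_x}s_x^*$, so $R_0$ is spanned by the elements
$s_vu_gs_w^*$ with $g\in G$. They also give, for every $k$,
\[
s_vu_gs_w^*=\sum_{|p|=k}s_{v(g\cdot p)}u_{g|_p}s_{wp}^*.
\]
It thus suffices to see that $g|_p\in N$ for all sufficiently long $p$. A shortest expression for
$g$ alternates between $a$ and elements of $\{b,c,d\}$. Since $(gh)|_x=g|_{h\cdot x}h|_x$ and
$a|_x=e$, restriction to a letter takes an element of length $\ell\ge2$ to one of length at most
$\lceil\ell/2\rceil<\ell$. It also takes $N$ into $N$.
\end{proof}

The only other information that we need about $G$ is the following table of the words $g\cdot\nu$.
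\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\nu & e & b & c & d & a\\ \hline
00 & 00 & 01 & 01 & 00 & 10\\
100 & 100 & 101 & 100 & 101 & 000\\
1100 & 1100 & 1100 & 1101 & 1101 & 0100
\end{array}
\end{equation}
In all fifteen cases $g|_\nu=e$, so $u_gs_\nu=s_{g\cdot\nu}$. Let $\mathcal P$ consist of $\{a\}$
and the six two-element subsets of $H$. The table shows that each $P\in\mathcal P$ has the form
$\{g\in N:g\cdot\nu=\mu\}$, where $\nu$ is one of the three words and $|\mu|=|\nu|$. Fix such a pair
$(\mu,\nu)$ for each $P$.

Given $f\in R_0$, take $n$ as in Lemma~\ref{lem:normal} and write
$f=\sum\lambda_{v,g,w}s_vu_gs_w^*$. Define
\[
\varphi(t)=\sum_{|w|=n}s_wts_w^*,\qquad
m_g=\sum_{|v|=|w|=n}\lambda_{v,g,w}s_vs_w^*,\qquad
y_P=\varphi(s_\mu^*)\,f\,\varphi(s_\nu).
\]
Then $\varphi$ is a unital endomorphism of $R$, and a $*$-endomorphism when $R=\ogx$.

\begin{lemma}\label{lem:key}
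With this notation, $y_P\in L$ for every $P\in\mathcal P$, and
\[
E(f)=\sum_{g\in N}m_g\varphi(u_g),\qquad E(y_P)=\sum_{g\in P}m_g.
\]
\end{lemma}

\begin{proof}
For $g\in N$ and $|w|=n$ we have
$s_vu_gs_w^*\varphi(s_\nu)=s_vu_gs_\nu s_w^*=s_vs_{g\cdot\nu}s_w^*\in L$. As $\varphi(s_\mu^*)\in L$,
we get $y_P\in L$. For $|v|=|w|=n$ and $t\in R$ we have
\[
s_vs_w^*\varphi(t)=s_vts_w^*=\varphi(t)s_vs_w^*.
\]
This gives the formula for $E(f)$, and shows that each $m_g$ commutes with the range of $\varphi$.
The degrees of $\varphi(s_\mu^*)$ and $\varphi(s_\nu)$ cancel, so
\[
E(y_P)=\varphi(s_\mu^*)E(f)\varphi(s_\nu)=\sum_{g\in N}m_g\varphi(s_\mu^*s_{g\cdot\nu})
=\sum_{g\in P}m_g.\qedhere
\]
\end{proof}

In particular, for distinct $h,k,l\in H$,
\begin{equation}\label{eq:solve}
m_a=E(y_{\{a\}}),\qquad 2m_h=E\big(y_{\{h,k\}}+y_{\{h,l\}}-y_{\{k,l\}}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:grig}\textup{(1)}]
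Suppose that $2\ne0$ in $\KK$, let $I$ be a proper ideal, and let $f\in I$. Each $y_P$ lies in
$I\cap L=0$. By \eqref{eq:solve} every $m_g$ is zero, so $E(f)=0$. Thus $E(I)=0$. For $k\ge0$, the
components of $f$ in degrees $k$ and $-k$ are $E(f(s_0^*)^k)s_0^k$ and $(s_0^*)^kE(s_0^kf)$. They
all vanish, so $I=0$.

Now suppose that $2=0$ in $\KK$. The value of $f=\sum_{h\in H}u_h$ at a germ is the number, modulo
$2$, of elements of $H$ having that germ. On the cylinder $1^n0X^\omega$, two elements of $H$ act as
the identity and the other two act as $1^n0\xi\mapsto1^n0(a\cdot\xi)$. So $f$ vanishes off
$s^{-1}(1^\infty)$, a set with empty interior. Each of $b,c,d$ acts in the second way for infinitely
many $n$, so none has trivial germ at $1^\infty$. Hence $f(1^\infty)=1$. Thus $f$ is a nonzero
singular element, and the algebra is not simple by Lemma~\ref{lem:sing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grig}\textup{(2)}]
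Let $I$ be a proper ideal of $\ogx$, with quotient map $q$. Since $I\cap L=0$, the map $q$ is
isometric on $L$. For $f\in R_0$ and $P\in\mathcal P$, we therefore have
\[
\|E(y_P)\|\le\|y_P\|=\|q(y_P)\|\le\|q(f)\|.
\]
By \eqref{eq:solve}, $\|m_a\|\le\|q(f)\|$ and $\|m_h\|\le\frac32\|q(f)\|$ for $h\in H$. Each
$\varphi(u_g)$ is unitary, so Lemma~\ref{lem:key} gives
\[
\|E(f)\|\le7\|q(f)\|.
\]
By continuity this holds for all $f\in\ogx$. If $t\in I$, then taking $f=t^*t$ gives $E(t^*t)=0$,
and so $t=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cstar} now shows that $C^*(\ggx)=C^*_r(\ggx)$ and that this algebra has no nonzero
singular elements. These two facts are the inputs to the proof in \cite{CEPSS}; here they are
consequences.
\end{remark}

\end{document}
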